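\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{A Short Proof of the Density Bound for non-Simple 3-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Density Bound for 3-Planar Graphs}
\institute{}
\maketitle

\begin{abstract}
A drawing of a graph is \emph{$3$-planar} if no edge has more than
three crossings. Bekos, Kaufmann and Raftopoulou~\cite{BKR16} showed
that such a drawing on $n\geq 3$ vertices has at most
$\frac{11}{2}n-11$ edges, even when non-homotopic parallel edges and
self-loops are present, and that this is tight. We give a short,
self-contained proof, which looks at the faces formed by the uncrossed
edges. A double count shows that, in a suitably chosen drawing, a face
with $s$ sides contains at most $2s$ edges. This suffices for every
face that is not a disk. The remaining faces can be treated as convex
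polygons, for which an elementary induction finishes the proof.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A graph is \emph{$k$-planar} if it has a drawing with at most $k$
crossings on each edge. Bounds on the density of these graphs are
among the basic results on nearly planar graphs, and they lead to the
best known constants in the Crossing Lemma. For simple graphs, Pach
and T\'oth~\cite{PT97} obtained the bound $(k+3)(n-2)$ for $k\leq 4$.
It was lowered to $\frac{11}{2}(n-2)$ for $k=3$ by Pach,
Radoi\v{c}i\'c, Tardos and T\'oth~\cite{PRTT06}, and to $6(n-2)$ for
$k=4$ by Ackerman~\cite{Ack19}, whose proof was simplified by
B\"ungener~\cite{Bue25}.

Bekos, Kaufmann and Raftopoulou~\cite{BKR16} extended the bound for
$k=3$ to drawings with non-homotopic parallel edges and self-loops.
Their main step, which takes eleven lemmas, is that a largest
crossing-free subgraph of an extremal drawing is a triangulation. Two
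later approaches study the cells of the drawing. B\"ungener and
Kaufmann~\cite{BK24} use a seven-step discharging scheme to prove a
finer result for loopless graphs: more than $5(n-2)$ edges force a
hexagon with eight diagonals. Goetze, Hoffmann, Rutter and
Ueckerdt~\cite{GHRU} bound both the edges and the crossings by
$\frac{11}{2}(n-2)$, for drawings without self-loops and without
crossings between adjacent edges. They use a linear program with about
twenty constraints, built on the Density Formula~\cite{KKKRSU24}.

The proof in this paper covers the full setting of~\cite{BKR16}. It
needs no triangulation, no classification of cells and no reduction to
connected drawings. We cut the drawing along its uncrossed edges and
bound each face separately. The main point is that a crossed edge has
more first and last crossings than middle ones, which forces many
uncrossed edges (Lemma~\ref{lem:count}). After that, only a question
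about diagonals of a convex polygon is left (Theorem~\ref{thm:polygon}).

Several ingredients are borrowed. The subgraph of uncrossed edges was
used in~\cite{BKR17} to characterize the drawings that attain the
bound, with the bound itself taken as known. Lemma~\ref{lem:triangle}
is a standard saturation argument; see~\cite{BKR17,BK24,GHRU} for
variants. Following an edge to its first crossing and then turning
along the crossing edge, as in Lemma~\ref{lem:shortcut}, is a familiar
device from~\cite{PT97,PRTT06}. The extremal example is the hexagon
construction of~\cite{PRTT06,BKR16}. We prove all of these in the form
that we need.

Section~\ref{sec:preliminaries} fixes the terminology.
Section~\ref{sec:upper-bound} derives the bound from the statement on
polygons, which is proved in Section~\ref{sec:polygons}.
Section~\ref{sec:conclusions} contains remarks and open questions.

\section{Preliminaries}
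\label{sec:preliminaries}

Graphs are finite, may have parallel edges and self-loops, and have
$n\geq 3$ vertices. We add a point at infinity to the plane and work
on the sphere. In a \emph{drawing}, vertices are distinct points and
edges are curves that contain no vertex in their interior and do not
cross themselves. Every common interior point of two edges is a proper
crossing. After a small perturbation, no three edges pass through the
same crossing. Adjacent edges may cross, and two edges may cross
repeatedly. We identify a graph with its drawing.

Two edges are \emph{homotopic} if one can be deformed into the other
while the endpoints stay fixed and the interior avoids all vertices. A
self-loop is \emph{trivial} if one of the two open regions that it
bounds contains no vertex; this property is invariant under homotopy.
As in~\cite{BKR16,BKR17}, a \emph{$3$-planar graph} is from now on a
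drawing with at most three crossings on each edge, no two homotopic
edges and no trivial self-loop.

We use a standard fact. Inside a disk with no vertex in its interior,
two edges that join the same two corners are homotopic, and an edge
that joins a corner to itself is a trivial self-loop. Conversely, two
homotopic edges that do not cross, and are not trivial self-loops,
bound a digon with no vertex in its interior.

The \emph{skeleton} $\Pi$ of a $3$-planar graph $G$ is the plane graph
formed by all vertices and all uncrossed edges of $G$. It need not be
connected. Every crossed edge lies in a single face of $\Pi$. For a
face $\F$ of $\Pi$, let $m(\F)$ be the number of crossed edges in
$\F$, let $b(\F)$ be the number of its boundary walks, and let $s(\F)$
be their total length, that is, the number of \emph{sides} of $\F$. An
isolated vertex is a walk of length $0$, and an edge with $\F$ on both
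of its sides is counted twice. The \emph{weight} of $\F$ is
\[
  w(\F)=s(\F)+2b(\F)-4 .
\]

\begin{lemma}
\label{lem:euler}
The weights of the faces of $\Pi$ sum to $2n-4$. A face with $b(\F)=1$
is an open disk with $s(\F)\geq 3$.
\end{lemma}
\begin{proof}
Let $\Pi$ have $p$ edges, $f$ faces and $c$ components. Then
$\sum s(\F)=2p$ and $\sum b(\F)=f+c-1$. By Euler's formula
$n-p+f=1+c$, the total weight is $2(p-f+c-1)=2n-4$. A face with one
boundary walk is an open disk without vertices. If this walk had
length at most $2$, then it would be a trivial self-loop or a pair of
homotopic edges, or we would have $n\leq 2$.\qed
\end{proof}

In particular, $s(\F)\leq 3w(\F)$ for every face, so $\Pi$ has at most
$3n-6$ edges.

\section{The Density of 3-Planar Graphs}
\label{sec:upper-bound}

Suppose that some $3$-planar graph on $n$ vertices has more than
$\frac{11}{2}n-11$ edges. Among all such graphs, let $G$ have the
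fewest crossings and, subject to this, the most edges. This choice is
possible, since a $3$-planar graph with $X$ crossings has at most
$3n-6+2X$ edges. Let $\Pi$ be the skeleton of $G$.

A crossing is \emph{terminal} on an edge if it is the first or the
last crossing along this edge. The crossing-free part of the edge
between such a crossing and an endpoint is called a \emph{stub}. A
\emph{cell} is a component of the complement of the whole drawing.

\begin{lemma}
\label{lem:triangle}
Let $x$ be a crossing of $G$ that is terminal on both of its edges.
Then some cell is a triangle bounded by two stubs ending at $x$ and by
an edge of $\Pi$.
\end{lemma}
\begin{proof}
Take stubs $ux$ and $vx$, one from each of the two edges. They are
consecutive around $x$. Hence we can draw a curve $\gamma$ from $u$ to
$v$ closely along them, so that $\gamma$ crosses nothing and encloses
an empty triangle $T$ with the two stubs.

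Suppose that $\gamma$ is a trivial self-loop. Then $u=v$, and the
stubs bound a disk with no vertex in its interior. Exchange the two
stubs between their edges. The new edges are homotopic to the old
ones, and they do not cross themselves, since stubs are crossing-free.
At $x$ they only touch and can be pulled apart. This saves a crossing,
contrary to the choice of $G$.

So $\gamma$ is not a trivial self-loop. Some edge $h$ of $G$ is
homotopic to $\gamma$, since otherwise we could add $\gamma$ to $G$.
This edge is uncrossed, since otherwise replacing $h$ by $\gamma$
would save a crossing. Thus $h$ and $\gamma$ bound a digon $B$ with no
vertex in its interior. No edge meets the interior of $B$: it could
not leave $B$, so it would be a trivial self-loop or homotopic to $h$.
Therefore $B$ and $T$, glued along $\gamma$, form the required
cell.\qed
\end{proof}

\begin{lemma}
\label{lem:count}
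Every face $\F$ of $\Pi$ satisfies $m(\F)\leq 2s(\F)$.
\end{lemma}
\begin{proof}
Let each crossed edge in $\F$ give $+1$ to each of its terminal
crossings, and $-1$ to its middle crossing if it has three crossings.
An edge with one, two or three crossings gives a total of $1$, $2$ or
$1$, respectively. A crossing receives $2$ if it is terminal on both
of its edges, and at most $0$ otherwise. Hence $m(\F)\leq 2t$, where
$t$ is the number of crossings in $\F$ that are terminal on both
edges.

By Lemma~\ref{lem:triangle}, each of these $t$ crossings is the apex
of a triangular cell whose base is a side of $\F$. A side borders only
one cell, and such a triangle has only one crossing on its boundary.
So $t\leq s(\F)$.\qed
\end{proof}

\noindent The main theorem now follows with the help of
Theorem~\ref{thm:polygon}, whose proof is independent of this section.

\begin{theorem}[Bekos, Kaufmann and Raftopoulou~\cite{BKR16}]
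\label{thm:main}
Every $3$-planar graph on $n\geq 3$ vertices, with non-homotopic
parallel edges and self-loops allowed, has at most $\frac{11}{2}n-11$
edges. The bound is attained for every even $n\geq 6$.
\end{theorem}
\begin{proof}
Let $G$ be the counterexample chosen above. We claim that every face
$\F$ of its skeleton satisfies
\begin{equation}
\label{eq:face}
  m(\F)+\tfrac12\, s(\F)\;\leq\;\tfrac{11}{4}\,w(\F).
\end{equation}
Write $s=s(\F)$. If $b(\F)\geq 2$, then $w(\F)\geq s$, while the
left-hand side is at most $\frac52 s$ by Lemma~\ref{lem:count}.

If $b(\F)=1$, then $\F$ is a disk with $s\geq 3$ corners, where
different occurrences of a vertex on the boundary walk are different
corners. As there are no trivial self-loops and no homotopic edges,
each crossed edge in $\F$ joins two distinct, non-consecutive corners,
and no two of them join the same pair. Represent these edges by the
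corresponding diagonals of a convex $s$-gon. If two diagonals cross,
then their ends alternate along the boundary, so the two edges cross
in $\F$. Thus each of these diagonals crosses at most three others,
and Theorem~\ref{thm:polygon} gives
\[
  m(\F)+\frac{s}{2}\;\leq\;\frac{9s-22}{4}+\frac{s}{2}
  \;=\;\frac{11}{4}(s-2)\;=\;\frac{11}{4}\,w(\F).
\]

This proves~\eqref{eq:face}. Summed over all faces, its left-hand side
counts each edge of $G$ once. By Lemma~\ref{lem:euler}, $G$ has at
most $\frac{11}{4}(2n-4)=\frac{11}{2}n-11$ edges, a contradiction.
Graphs that attain the bound are given in
Appendix~\ref{app:bound}.\qed
\end{proof}

\section{The Density of Convex Polygons}
\label{sec:polygons}

Consider a convex polygon together with a set of its diagonals, which
we call \emph{chords}. A segment is \emph{crossed $j$ times} if
exactly $j$ chords cross its interior. We use this phrase for all
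diagonals, whether or not they are chords. Which diagonals cross
depends only on the cyclic order of the corners, so we assume that no
three diagonals share an interior point.

\begin{lemma}
\label{lem:shortcut}
Suppose that a chord, followed from its endpoint $a$, has its first
crossing at a point $x$ of a chord $pq$. Then $xp$ is crossed at least
as often as $ap$, and $xq$ at least as often as $aq$.
\end{lemma}
\begin{proof}
A chord that crosses $ap$ enters the triangle $axp$. It cannot leave
through the uncrossed segment $ax$ or through a vertex of the
triangle, so it crosses $xp$. The same holds for $q$.\qed
\end{proof}

\begin{theorem}
\label{thm:polygon}
If every chord of a convex $s$-gon, $s\geq 3$, is crossed at most
three times, then there are at most $g(s)=\frac{9s-22}{4}$ chords.
\end{theorem}
\begin{proof}
We use induction on $s$. For $s=3,4,5$, the polygon has only $0,2,5$
diagonals, respectively, which is less than $g(s)$. A long diagonal of
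a hexagon crosses four others, so at most $8=g(6)$ of the nine
diagonals are chords. Let $s\geq 7$. We distinguish three cases.

\medskip\noindent
\emph{Case 1: Some diagonal is uncrossed, or is crossed once and is
not a chord.} Cut along this diagonal into an $s_1$-gon and an
$s_2$-gon, where $s_1+s_2=s+2$. With at most one exception, every
chord is a diagonal of one of the two parts. So there are at most
$g(s_1)+g(s_2)+1=g(s)$ chords.

\medskip\noindent
\emph{Case 2: Case 1 does not apply, but some diagonal is crossed
once.} Choose such a diagonal $uv$, and one of its two open
half-planes, so that the number $r$ of corners in this half-plane is
as small as possible. Then $uv$ is a chord. Let $pq$ be the chord that
crosses it, say at $x$, with $p$ in the chosen half-plane.

We claim that $r=1$. Otherwise, both half-planes contain at least two
corners. Then one of $uq$ and $vq$ is a diagonal, and so it is crossed
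at least once. Likewise, one of $up$ and $vp$ is a diagonal. It cuts
off fewer than $r$ corners, so it is crossed at least twice. Since $x$
is the first crossing of $uv$ from either end,
Lemma~\ref{lem:shortcut} shows that $xq$ is crossed at least once and
$xp$ at least twice. Together with $x$, this gives four crossings on
$pq$, which proves the claim.

As $r=1$, every chord at $p$ crosses $uv$, so $pq$ is the only one.
All chords other than $uv$ and $pq$ are diagonals of the polygon
obtained by deleting $p$. So there are at most $g(s-1)+2<g(s)$ chords.

\medskip\noindent
\emph{Case 3: Every diagonal is crossed at least twice.} We claim that
each corner has at most three chords. Suppose that a corner $a$ has
four or more. Take one that is neither first nor last in the order
around $a$, and let its first crossing from $a$ be the point $x$ of a
chord $pq$. If $ap$ is a diagonal, then $xp$ is crossed at least twice
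by Lemma~\ref{lem:shortcut}. If $ap$ is a side of the polygon, then
$xp$ is crossed at least once, by a chord that leaves $a$ between $ap$
and $ax$. The same holds for $q$. Since $pq$ has at most two crossings
besides $x$, both $ap$ and $aq$ are sides. But then $pq$ crosses all
chords at $a$, of which there are at least four. This proves the
claim.

So there are at most $\lfloor 3s/2\rfloor$ chords. For $s=7$ this is
$10<g(7)$, and for $s\geq 8$ we have $3s/2<g(s)$.\qed
\end{proof}

\section{Discussion and Conclusion}
\label{sec:conclusions}

The proof shows where the constant $\frac{11}{2}$ comes from. Faces
that are not disks satisfy~\eqref{eq:face} with $\frac52$ in place of
$\frac{11}{4}$, which corresponds to $5(n-2)$ edges. Among polygons,
the only base case with equality is the hexagon with eight chords, and
Cases~2 and~3 give strict inequalities. Repeated crossings and
non-simple face boundaries need no separate treatment, because
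Lemma~\ref{lem:count} is indifferent to them and they disappear in the
passage to a convex polygon.

If the sides of the polygon are counted too, Theorem~\ref{thm:polygon}
bounds the number of edges of an outer $3$-planar graph on $s$
vertices by $\frac{13}{4}s-\frac{11}{2}$. We do not claim this bound
as new. It follows from the theorem of~\cite{BKR16} by drawing the
chords both inside and outside the polygon; see~\cite{AOO21,Pfi25} for
the density of outer $k$-planar graphs. What matters here is that it
has a short direct proof, and that Lemma~\ref{lem:count} reverses the
implication. Two questions suggest themselves.

\begin{itemize}
\item An edge with four crossings has two terminal and two middle
crossings, so it contributes nothing to the count in
Lemma~\ref{lem:count}. Is there another count that reduces Ackerman's
bound for $4$-planar graphs to convex polygons?
\item Can the bound of $\frac{11}{2}(n-2)$ on the number of
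crossings~\cite{GHRU} be proved face by face in a similar way?
\end{itemize}

\appendix
\section*{\LARGE Appendix}

\section{Graphs that Attain the Bound}
\label{app:bound}

We recall the hexagon construction of~\cite{PRTT06,BKR16}. Let
$n=2k+2$ with $k\geq 2$. Join two vertices by $k$ internally disjoint
paths of length three. This gives a simple plane graph with $n$
vertices, $3k$ edges and $k$ faces, each bounded by a $6$-cycle. In
every face, draw the six short diagonals and two of the three long
ones, as in a convex hexagon. Each of them crosses two short diagonals
and at most one long diagonal.

There are no self-loops. Of any two parallel edges, one is a diagonal
of some face and the other runs outside this face. Together they form
a simple closed curve with a corner of that face on either side, so
they are not homotopic. The graph is therefore $3$-planar, and it has
$3k+8k=\frac{11}{2}n-11$ edges.

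\end{document}
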